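\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{restate}{Theorem 1.2}
\newcommand{\dd}{\hbox{-}}

\title{The complexity of contracting even pairs in Berge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that deciding whether a Berge graph can be turned into a complete graph by contracting even pairs is NP-complete, and that recognizing perfectly contractile graphs is $\Pi_2^p$-complete. Both results hold for graphs of bounded clique number with no odd hole, no antihole and no odd prism, in which every non-complete induced subgraph has an even pair. Moreover, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm contracts every perfectly contractile graph to a complete graph.
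\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs, and write $\omega(G)$ for the clique number of $G$. We say that $G$ \emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$. A \emph{path} always means an induced path, and its \emph{length} is its number of edges. As in \cite{ACT}, a \emph{hole} is an induced cycle with at least five vertices, and an \emph{antihole} is the complement of a hole. Graphs containing no odd hole and no odd antihole are called \emph{Berge}. By the Strong Perfect Graph Theorem \cite{SPGT}, they are exactly the perfect graphs.

Two nonadjacent vertices form an \emph{even pair} if all paths between them have even length. \emph{Contracting} the pair replaces it by one vertex whose neighborhood is the union of the two neighborhoods. Fonlupt and Uhry \cite{FU} showed that this operation preserves perfection and the clique number. Following Meyniel \cite{Meyniel}, a graph is \emph{strict quasi-parity} if each of its induced subgraphs is complete or has an even pair. Following Bertschi \cite{Bertschi}, a graph is \emph{even-contractile} if some sequence of contractions of even pairs turns it into a complete graph, and \emph{perfectly contractile} if all its induced subgraphs are even-contractile. From such a sequence one reads off an optimal coloring, whose color classes are the sets of vertices that were merged. This method of coloring raises three questions. Which Berge graphs are even-contractile? Which graphs are perfectly contractile? And when a sequence of contractions exists, can it be found efficiently?

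A \emph{prism} consists of two disjoint triangles and three disjoint paths joining them, with no further edges. It is \emph{odd} if all three paths are odd, and \emph{even} if all three are even. A graph with no odd hole and no antihole is called \emph{Grenoble} if it contains no odd prism, and \emph{Artemis} if it contains no prism at all. Everett and Reed proposed an answer to the second question.

\begin{conj}[see \cite{survey}]\label{conj}
The perfectly contractile graphs are exactly the Grenoble graphs.
\end{conj}

Linhares Sales, Maffray and Reed \cite{LMR} verified that perfectly contractile graphs are Grenoble, and proved the conjecture for planar graphs. Maffray and Trotignon \cite{MT} proved that Artemis graphs are perfectly contractile, and that their contractions can be found in polynomial time. They also showed that Grenoble graphs can be recognized in polynomial time \cite{MTalg}. A non-complete Grenoble graph has an even pair if it has no induced four-cycle \cite{Maffray,CMSS}. Abrishami, Chudnovsky and Tang \cite{ACT} reached the same conclusion for Grenoble graphs with no balanced skew-partition. They raise the first question above, and point out that their theorem supplies only the first contraction. On the negative side, Bienstock \cite{Bienstock} showed that testing for an even pair is coNP-complete in general graphs. This says nothing about Berge graphs, where the test takes polynomial time.

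Our main theorem determines the complexity of the first two questions.

\begin{theorem}\label{thm:main}
The following statements hold:
\begin{enumerate}
\item Deciding whether a Berge graph is even-contractile is $\mathrm{NP}$-complete.
\item Deciding whether a graph is perfectly contractile is $\Pi_2^p$-complete.
\end{enumerate}
In both cases, the hard instances can be taken to be strict quasi-parity Grenoble graphs with clique number at most $76$.
\end{theorem}

Thus the gap between finding one even pair and finding a whole sequence is a real one: the problems stay hard when every induced subgraph is guaranteed to be complete or to have an even pair. Our construction shows unconditionally that Conjecture~\ref{conj} fails even for strict quasi-parity graphs. Statement (2) also rules out repairing it. If perfectly contractile graphs were characterized by excluding a family of induced subgraphs whose members can be recognized in NP, then the polynomial hierarchy would collapse to NP.

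The answer to the third question is negative in a strong sense. A perfectly contractile graph $G$ admits a sequence of $|V(G)|-\omega(G)$ contractions, but it is hard to find even a short one.

\begin{theorem}\label{thm:search}
Let $0<\varepsilon<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a sequence of at least $|V(G)|^{\varepsilon}$ contractions of even pairs in every sufficiently large perfectly contractile graph $G$ with $\omega(G)\le 76$.
\end{theorem}

For the purpose of coloring, it would be enough to reach some simpler class of graphs, as is observed in \cite{ACT}. No choice of hereditary target class makes the decision problem easy, except a class that already includes all Berge graphs.

\begin{theorem}\label{thm:target}
Let $\mathcal C$ be a class of graphs that is closed under induced subgraphs and includes all complete graphs, but not all Berge graphs. Then it is $\mathrm{NP}$-hard to decide whether a Berge graph can be turned into a member of $\mathcal C$ by contracting even pairs.
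\end{theorem}

These theorems concern the method of contraction. Perfect graphs can be colored in polynomial time by other means \cite{GLS}. We have not tried to optimize the constant $76$.

All three theorems come from one construction. Its basic piece is the even prism, the only kind of obstacle that separates Grenoble graphs from the Artemis graphs of \cite{MT}. Pieces are combined by a variant of the $1$-join of Cunningham \cite{Cunningham}, taken in the complement, and then certain edges are deleted. Section~\ref{sec:frames} describes this operation and shows that it creates no odd hole, antihole or odd prism outside a few small parts. In Section~\ref{sec:assemblies} we show that the resulting graphs are even-contractile unless some pieces protect one another cyclically. Section~\ref{sec:encoding} encodes a quantified formula so that contractions correspond to choices of truth values. In Section~\ref{sec:pairs} we analyze the even pairs of this graph and deduce the theorems.

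\section{Frames}\label{sec:frames}

Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none are. A set is \emph{anticonnected} if it induces a connected subgraph of the complement. We write $G[X]$ for the subgraph induced on $X$, and often identify an induced subgraph with its vertex set. The null graph counts as complete.

A vertex $v$ \emph{dominates} a vertex $u\ne v$ if they are nonadjacent and $N(u)\subseteq N(v)$. In that case $\{u,v\}$ is an even pair, and contracting it amounts to deleting $u$. Note also that an even pair remains even in every induced subgraph that includes it. We use three known results.

\begin{theorem}[\cite{FU}]\label{FU}
Contracting an even pair in a Berge graph gives a Berge graph with the same clique number.
\end{theorem}

\begin{theorem}[\cite{MT}]\label{MT}
Every Artemis graph is perfectly contractile.
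\end{theorem}

\begin{theorem}[\cite{CCLSV}]\label{recog}
Berge graphs can be recognized in polynomial time.
\end{theorem}

Two nonadjacent vertices of a Berge graph form an even pair exactly when adding a vertex adjacent only to them keeps the graph Berge. So a proposed sequence of contractions in a Berge graph can be checked in polynomial time.

\subsection{Configurations}
A \emph{configuration} is a hole, an antihole or a prism.

\begin{lemma}\label{basic}
Every configuration $O$ has the following properties:
\begin{enumerate}
\item $O$ is connected and anticonnected, and has no clique cutset.
\item The neighborhood of each vertex of $O$ is anticonnected and is not a clique.
\item No vertex of $O$ dominates another.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is standard. For (2), a neighborhood consists of two nonadjacent vertices, or of an edge and an isolated vertex, or it induces the complement of a path with at least two vertices. Statement (3) is clear for holes and antiholes. In a prism, a dominated vertex and its dominator would be opposite vertices of a four-cycle. Such a cycle consists of one edge of each triangle and two paths of length one. Each of its vertices has a third neighbor, which is nonadjacent to the opposite vertex.
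\end{proof}

We often use (2) as follows: if $N_O(v)$ lies in the union of two sets that are complete to each other, then it lies in one of them.

\begin{lemma}\label{glue}
Let $O$ be a configuration, and let $D,S$ be disjoint sets of its vertices such that $D\neq\emptyset$, $S$ is stable, and $D\cup S\ne V(O)$. Suppose that every vertex outside $D\cup S$ with a neighbor in $D\cup S$ is complete to $D$. Then $S=\emptyset$ and $|D|=1$.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices outside $D\cup S$ with a neighbor in $D\cup S$. It is nonempty, since $O$ is connected. If $s\in S$, then $N(s)\subseteq D$ or $N(s)\subseteq R$, and so $s$ is dominated by a vertex of $R$ or of $D$, respectively. Hence $S=\emptyset$. Now each $v\in D$ satisfies $R\subseteq N(v)\subseteq D\cup R$, so $N(v)=R$. Two vertices of $D$ would therefore dominate each other.
\end{proof}

\subsection{Configurations in Frames}
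Let the vertex set of $G$ be partitioned into possibly empty sets $Y_0,Z_0,\dots,Y_N,Z_N$. We call the sets $Q_i=Y_i\cup Z_i$ \emph{cells}, and put $Z=Z_0\cup\dots\cup Z_N$. Let $D,S$ be disjoint subsets of $Z_0$, and call $F=G[D\cup S]$ the \emph{load}.

A vertex $y\in Y_i$ is a \emph{guard} of a vertex $z\in Z\setminus Z_i$ if they are nonadjacent, with one exception: vertices of $Y_1$ are not counted as guards of vertices of $F$. Let $W_i$ be the set of vertices with a guard in $Y_i$. We call $G$, with this data, a \emph{frame} if:
\begin{enumerate}[(F1)]
\item The sets $Y_i$ are pairwise complete, and the sets $Z_i$ are pairwise anticomplete.
\item $S$ is stable, $D$ is complete to $Q_0\setminus F$, and $Y_1$ is anticomplete to $F$.
\item Each $W_i$ is stable, no vertex has two guards in the same cell, and $W_1\cap Z_0=\emptyset$.
\end{enumerate}
Induced subgraphs of frames are frames. The reader should think of $Y_i$ as complete to everything outside $Q_i$, apart from the nonedges that define guards and those between $Y_1$ and $F$.

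\begin{theorem}\label{local}
Let $O$ be a configuration in a frame. Then either $O\subseteq F$, or $O\subseteq (Q_i\setminus D)\cup T$ for some $i$, where $T=W_i$ or $T$ consists of at most one vertex of $Z\setminus Z_i$.
\end{theorem}

\begin{proof}
Assume that $O\not\subseteq F$.

\textbf{Case 1: $O$ includes a vertex $z$ and a guard $y\in Y_i$ of $z$.}
Let $M=F$ if $i=1$, and $M=\emptyset$ otherwise. Every vertex outside $Q_i\cup W_i\cup M$ is complete to $Y_i$, and $z$ has no neighbor in $Z_i\cup W_i\cup M$. So either $N_O(z)\subseteq Y_i$, or $N_O(z)$ is complete to $Y_i$. The latter is impossible, since $y$ would dominate $z$ in $O$. Thus $N_O(z)\subseteq Y_i$.

It follows that no vertex of $O$ is complete to $Y_i$, since it would dominate $z$. Hence $O\subseteq (Q_i\setminus D)\cup W_i\cup M$. As $M$ is anticomplete to $Q_i\cup W_i$ and $O$ is connected, $O$ avoids $M$.

\textbf{Case 2: no vertex of $O$ guards a vertex of $O$.}
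A vertex outside $F$ with a neighbor in $F$ lies in $Q_0$ or in some $Y_i$ with $i\ge2$. If it belongs to $O$, it is therefore complete to $O\cap D$. By Lemma~\ref{glue},
\begin{equation}\label{eq:one}
\text{if $O$ meets $D$, then $|O\cap F|=1$.}
\end{equation}
In particular, $O\cap F$ is stable. So $O$ does not meet both $Y_1$ and $F$, since a vertex of the former would dominate a vertex of the latter. Consequently, for every $i$, the set $O\cap Y_i$ is complete to $O\setminus Q_i$.

We claim that $O\subseteq Q_i\cup\{w\}$ for some $i$ and some $w\in Z\setminus Z_i$, unless $O$ lies in a single cell. If $O\subseteq Z$, it lies in a single cell. So suppose that $O$ meets $Y_i$ and $O\not\subseteq Q_i$. Since $O$ is anticonnected, $O\setminus Q_i$ includes a vertex $w\in Z$. The set $N_O(w)$ consists of $O\cap Y_i$ and some vertices outside $Q_i$, which are complete to $O\cap Y_i$. Hence $N_O(w)=O\cap Y_i$. Any other vertex of $O\setminus Q_i$ would dominate $w$. This proves the claim.

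Finally, suppose that $i=0$ and that $O$ includes a vertex $v\in D$. By \eqref{eq:one}, $v$ is adjacent to all other vertices of $O\cap Q_0$. Since $O$ is anticonnected, $w$ exists and belongs to $O$. But then $v$ dominates $w$, a contradiction.
\end{proof}

\section{Contracting Assemblies}\label{sec:assemblies}

\subsection{Assemblies}
A \emph{branch} on an edge $a_1a_2$ is a set $B$ consisting of five vertices $c_1,c_2,b_1,b_2,x$ and nonempty stable sets $L_0,\dots,L_{2k}$, where $k\ge0$. All of these are disjoint from each other and from $\{a_1,a_2\}$. We require $|L_j|=1$ for even $j$, and write $L_0=\{b_3\}$. The edges of $B\cup\{a_1,a_2\}$ are:
\begin{itemize}
\item the edge $a_1a_2$, and the edges $a_rc_r$ and $c_rb_r$ for $r=1,2$;
\item the edges of the triangle $b_1b_2b_3$;
\item all edges between $L_{j-1}$ and $L_j$ for $1\le j\le 2k$, and the edge between $L_{2k}$ and $x$.
\end{itemize}
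We call $x$ the \emph{tip} of $B$. Every path in $B$ from $b_3$ to $x$ has length $2k+1$. If we keep one vertex of each $L_j$ and add a vertex adjacent to $a_1,a_2,x$, we obtain an even prism. The branch is \emph{short} if $k=0$.

An \emph{assembly} is a frame with the following properties:
\begin{enumerate}[({A}1)]
\item For $0\le i<N$, the set $Q_i\setminus D$ consists of an edge $A_i=\{a_1^i,a_2^i\}$ and pairwise anticomplete branches on this edge. The set $Y_i$ consists of $A_i$ and the tips.
\item Each of $Q_0,Q_1$ has exactly one branch. The branch of $Q_0$ satisfies $S=L_1\cup L_3\cup\dots\cup L_{2k-1}$, and all other branches are short.
\item Only tips are guards.
\item $F$ is Artemis, and $Y_N=\emptyset$.
\end{enumerate}
We write $J=G[Z_N]$, and drop the superscript of $a_r^i$ when the cell is clear. By (A3), a vertex outside $Q_i$ with a neighbor in $Y_i$ is complete to $A_i$.

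\begin{theorem}\label{grenoble}
In an assembly, every configuration not contained in $J$ is an even hole or an even prism. Thus the assembly is Berge if $J$ is, and Grenoble if $J$ is.
\end{theorem}

\begin{proof}
Let $O$ be such a configuration. Since $F$ is Artemis, by Theorem~\ref{local} we may assume that $O\subseteq(Q_i\setminus D)\cup T$, with $i<N$ and $T\subseteq O$ a stable subset of $Z\setminus Z_i$. Each vertex of $T$ has a neighbor in $Y_i$, so $T$ is complete to $A_i$.

Suppose that $|T|\le1$. Then $A_i\cup T$ is a clique, so $O\subseteq A_i\cup T\cup B$ for one branch $B$. By Lemma~\ref{basic}, $O$ has at most one vertex in each $L_j$, and a vertex of $T$ must be adjacent to the tip of $B$. So $O$ lies in an even prism. It is that prism or one of its three holes, which are even.

Suppose now that $|T|\ge2$. Every triangle of $O$ lies in $A_i\cup T$ or is the triangle $b_1b_2b_3$ of a branch. An antihole with at least six vertices is connected, is covered by its triangles, and has two disjoint triangles, so $O$ is not such an antihole. Hence $O$ is a hole or a prism, and contains neither $K_{1,3}$ nor $K_4$ minus an edge. Since $T$ is stable and complete to $A_i$, it follows that $|O\cap A_i|\le1$, and that $O$ has no edge between $A_i$ and $Z_i$. As no tip is a cutset of $O$, we get $O\subseteq Y_i\cup T$. So $O$ is bipartite, and is an even hole.
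\end{proof}

\subsection{Self-supporting Sets}
Let $H$ be an induced subgraph of an assembly. A branch is \emph{intact} in $H$ if $H$ includes $a_1,a_2,c_1,c_2,b_1,b_2,x$ and meets every $L_j$. A nonempty set $\mathcal I$ of intact branches is \emph{self-supporting} if, in every member of $\mathcal I$, each of $b_1,b_2$ is guarded by the tip of some member of $\mathcal I$. We call $H$ \emph{tidy} if there is no $i$ for which $H\cap Y_i$ consists of a single tip that guards a vertex of $H$.

\begin{theorem}\label{collapse}
Let $H$ be a tidy induced subgraph of a Berge assembly. If $H$ has no self-supporting set and $H\cap J$ is even-contractile, then $H$ is even-contractile.
\end{theorem}

\begin{proof}
We contract $H$ to an Artemis graph in three steps. The current graph will always be a frame, and we use the names of the sets for their current versions.

\textbf{Step 1: cells with $A_i=\emptyset$ and at least two tips.}
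Here $i\ge2$, and $Y_i$ is stable. We contract $Y_i$ to a single vertex, one pair at a time. To see that this is allowed, consider a path between two vertices of $Y_i$ whose length is not two. It has no vertex complete to $Y_i$, so it lies in $Q_i\cup W_i$. It avoids $Z_i$, since each component of $Z_i$ attaches to at most one vertex of $Y_i\cup W_i$. So it alternates between the stable sets $Y_i$ and $W_i$, and is even.

No vertex had two guards in $Y_i$, so the resulting vertex is not a guard. As $H$ is tidy, now no cell with $A_i=\emptyset$ includes a guard.

\textbf{Step 2: the remaining tips.}
Call a branch \emph{active} if its cell has $A_i\ne\emptyset$ and its tip is present and has not yet been contracted. Every guard is the tip of an active branch. Suppose that there are active branches. They do not form a self-supporting set, so there is an active branch $B$, in a cell $Q_i$, that either is not intact or has a vertex $b_r$, $r\in\{1,2\}$, with no guard. We shall contract the tip $x$ of $B$ into $A_i$.

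Let $R$ be the set of vertices outside $A_i\cup B$ with a neighbor in $B$. A vertex of $R$ is of one of two kinds. Either it lies in $Y_j$ for some $j\ne i$, or in $D$ with $i=0$; or it lies in $Z\setminus Z_i$, and then $x$ is its only neighbor in $B$. In all cases it is complete to $A_i\cup\{x\}$. This has two consequences.
\begin{itemize}
\item On a path from $a_r$ to a vertex of $B$, the last vertex outside $B$ is either $a_r$, or the second vertex of the path. In the latter case it belongs to $A_i\cup R$.
\item Contracting a vertex of $B$ with $a_r$, and calling the result $a_r$, only deletes that vertex and adds edges between $a_r$ and $B$. In particular, other branches are unaffected.
\end{itemize}
Below, $s$ denotes $3-r$.

Suppose first that $B$ is not intact. Choose $r$ so that $a_r$ is present and no path of the form $a_r\dd a_s\dd c_s\dd b_s\dd b_3\dd\cdots\dd x$ is present in $A_i\cup B$. This is possible: if $a_s$, $c_s$ or $b_s$ is missing, the path is absent, and if some $L_j$ is missing, either choice works. A path from $a_r$ to $x$ then either has length two, with its middle vertex in $R$, or is of the form $a_r\dd c_r\dd b_r\dd b_3\dd\cdots\dd x$ and has length $2k+4$. We contract the even pair $\{a_r,x\}$.

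Suppose next that $B$ is intact and $b_r$ has no guard. Then the vertices of $R$ of the first kind are adjacent to $b_r$. So a path from $a_r$ to $b_r$ either has length two, or is $a_r\dd a_s\dd c_s\dd b_s\dd b_r$, or is of the form $a_r\dd w\dd x\dd\cdots\dd b_3\dd b_r$ with $w\in R$ and has length $2k+4$. We contract the even pair $\{a_r,b_r\}$. Now $a_r$ is adjacent to $b_3$. A path from $a_r$ to $x$ either has its second vertex in $R$ and has length two, or passes through $b_3$ and has length $2k+2$. We contract $\{a_r,x\}$ as well.

In both cases, the union of $A_i$ and what remains of $B$ has at most one triangle, namely $b_1b_2b_3$ in the first case and $a_rb_sb_3$ in the second. We repeat this until no branch is active.

\textbf{Step 3: the cell $Q_N$.}
There are now no guards, so every vertex outside $Z_N$ is complete or anticomplete to $Z_N$. A path with ends in $Z_N$ thus lies in $Z_N$ or has length two. Since $H\cap J$ is even-contractile, we can contract $Z_N$ to a clique.

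The resulting graph is Berge by Theorem~\ref{FU}. It is a frame with no guards, its load is Artemis, and each $Y_i$ is a clique. Suppose it contains a prism or an antihole $O$. Then $O$ has two disjoint triangles, and $O\not\subseteq F$. Apply Theorem~\ref{local}. A vertex of $T$ would have a clique as its neighborhood in $O$, so $O\subseteq Q_i\setminus D$, and clearly $i<N$. Since $O$ has no clique cutset, it lies in the union of $Y_i$ and what remains of one branch. But this union has at most one triangle, whether or not the branch was treated in Step 2. So the graph is Artemis, and Theorem~\ref{MT} finishes the proof.
\end{proof}

\section{Encoding a Sentence}\label{sec:encoding}

A \emph{sentence} $\Phi$ has variables $1,\dots,n$ with values in $\{+,-\}$, a set $U$ of \emph{universal} variables, and $m\ge1$ clauses. A clause is a nonempty set of literals $(i,\sigma)$, and is satisfied if variable $i$ has value $\sigma$ for one of them. Each variable has one of three \emph{types}, and distinct literals of a clause must involve variables of distinct types. The sentence is \emph{true} if every assignment to $U$ extends to an assignment satisfying all clauses.

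Deciding truth is $\Pi_2^p$-hard, and it is NP-hard when $U=\emptyset$. Without the condition on types, this is the hardness of $\forall\exists$\,3-SAT \cite{Stockmeyer,Wrathall} and of 3-SAT. To meet the condition, replace each variable by three copies, one of each type, where the first keeps the original quantifier and the others are not universal. Add clauses of size two saying that the copies are equal, and use the $j$th copy in the $j$th literal of each original clause.

Given a sentence $\Phi$ and a Berge graph $J$, we now construct an assembly $G=G(\Phi,J)$ with $G[Z_N]=J$.

\subsection{The Load}
For each variable $i$, take a \emph{block} $D_i$ with three \emph{ears} $e_i^0,e_i^+,e_i^-$ and six \emph{rim vertices} $p_i^\pm,q_i^\pm,d_i^\pm$. Its edges are those of the three triangles
\[
e_i^0p_i^+p_i^-,\qquad e_i^+q_i^+d_i^+,\qquad e_i^-q_i^-d_i^-,
\]
together with $d_i^+d_i^-$. Two blocks are complete to each other if their variables have different types, and anticomplete otherwise. Let $D$ be the union of the blocks.

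The stable set $S$ has two kinds of vertices. For each ear $e_i^\tau$ there is a \emph{pendant} $f_i^\tau$, whose only neighbor in $D$ is $e_i^\tau$. For each clause $C$ there is a \emph{clause vertex} $v_C$, whose neighbors in $D$ are the vertices $p_i^\sigma$ and $q_i^\sigma$ with $(i,\sigma)\in C$. We partition $S$ into the following \emph{groups}:
\begin{itemize}
\item the set of all clause vertices;
\item $\{f_i^0\}$ for every $i$;
\item $\{f_i^+\}$ and $\{f_i^-\}$ for every $i\notin U$;
\item $\{f_i^+,f_i^-\}$ for every $i\in U$.
\end{itemize}
The cell $Q_0$ consists of $D$, the edge $A_0$, and a branch whose sets $L_1,L_3,\dots,L_{2k-1}$ are the groups, in any order.

The idea is that contracting $e_i^0$ with $e_i^\sigma$ gives variable $i$ the value $\sigma$. The merged ear dominates the clause vertices of the clauses that this value satisfies. The path $e_i^+\dd d_i^+\dd d_i^-\dd e_i^-$ prevents us from choosing both values. Once all clause vertices are deleted, the branch of $Q_0$ is no longer intact. The pendants serve to detect that an induced subgraph has lost an ear.

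\subsection{The Guards}
The cells $Q_1,\dots,Q_7$ have one short branch each. For $0\le i\le7$, let $x_i$ be the tip in $Q_i$.

We define a family of stable sets, called \emph{labels}. For each variable $i$ there is a label $\Lambda_i$, consisting of the three ears of $D_i$ and the vertices $v_C$ for which $i$ occurs in $C$. In addition, $\{z\}$ is a label for every $z\in Z_0\cup Z_N$ other than the ears and the vertex $b_1$ of $Q_0$.

Divide the labels into \emph{classes}, so that the labels of a class are disjoint and have a stable union. The labels $\Lambda_i$ form three classes, by type. The singleton labels are divided according to a proper coloring of their vertices. For those in $Z_0$, nine colors suffice: two for the rim vertices of each type, one for $S$, and two for the rest. If $J$ has no edges, we use no further colors. Otherwise we use a new color for each vertex of $J$.

For each class, create two \emph{label cells}. Each has one short branch for every label of the class, and the tip of this branch guards exactly the vertices of that label. The label cells are $Q_8,\dots,Q_{N-1}$.

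It remains to guard the short branches. The five vertices $c_1,c_2,b_1,b_2,b_3$ of a short branch are said to have five different \emph{roles}. For each cell $Q_i$ with $1\le i<N$, we assign to the five roles five different tips from $x_0,\dots,x_7$, none of them in $Q_i$. Each of these tips guards all vertices of $Q_i$ with its role. The assignment obeys these rules:
\begin{itemize}
\item If $i=2$, role $b_1$ gets $x_0$ and role $b_2$ gets $x_1$.
\item If $i\ne2$, role $b_1$ gets $x_2$.
\item All remaining roles get tips from $x_3,\dots,x_7$.
\end{itemize}
Finally, $x_2$ also guards the vertex $b_1$ of $Q_0$. There are no other guards. The remaining adjacencies are determined by (F1) and (F2), and (F3) holds by construction.

The graph $G$ can be built in polynomial time. If $J$ has no edges, at most $8+2\cdot12=32$ sets $Y_i$ are nonempty. A clique has at most two vertices in each of them, and at most $9+3$ vertices in $Z$. So in this case $\omega(G)\le76$.

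\subsection{Assigning Values}
For a partial assignment $\beta$, let $G_\beta$ be obtained from $G$ by contracting $e_i^0$ and $e_i^{\beta(i)}$ for each $i$ in the domain of $\beta$. The new vertex is a \emph{merged ear}. It counts as an ear of $D_i$ and as a member of $\Lambda_i$.

\begin{lemma}\label{ears}
Let $\beta$ be a partial assignment.
\begin{enumerate}
\item If $i$ is not in the domain of $\beta$, then $\{e_i^0,e_i^\sigma\}$ is an even pair of $G_\beta$ for both signs $\sigma$.
\item If $(i,\beta(i))\in C$, then the merged ear of $D_i$ dominates $v_C$ in $G_\beta$.
\item $G_\beta$ is an assembly.
\item In an induced subgraph of $G_\beta$, every self-supporting set includes the branches of $Q_0$ and $Q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $i$ on the vertices of $D_i$. Let $S_i$ be the set of vertices of $S$ with a neighbor in $D_i$.

(1) Let $P$ be a path from $e^0$ to $e^\sigma$ whose length is not two, so that it includes no common neighbor of its ends. Every vertex outside $D_i\cup S_i$ with a neighbor in $D_i\cup S_i$ is such a common neighbor, or is one of the two guards of $\Lambda_i$. The second and the penultimate vertex of $P$ are rim vertices or pendants, so they are adjacent to both these guards. Hence, if $P$ leaves $D_i\cup S_i$, it has length four. Otherwise $P$ is
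\[
e^0\dd p^\sigma\dd v\dd q^\sigma\dd e^\sigma
\qquad\text{or}\qquad
e^0\dd p^{-\sigma}\dd v\dd q^{-\sigma}\dd d^{-\sigma}\dd d^{\sigma}\dd e^\sigma
\]
for some clause vertex $v$. Both paths are even.

(2) The neighbors of $v_C$ are $p^{\beta(i)}$ and $q^{\beta(i)}$, some vertices of blocks of other types, some vertices of $Q_0\setminus F$, and the vertices of $Y_2\cup\dots\cup Y_{N-1}$ that do not guard $v_C$. Every guard of the merged ear also guards $v_C$. So the merged ear is adjacent to all these vertices.

(3) We only need to check that the load is Artemis. Let $O$ be a configuration in the load. It meets the union $D'$ of the blocks of some type. If $O\not\subseteq D'\cup S$, then Lemma~\ref{glue} shows that $O$ avoids $S$, and so $O$ is not anticonnected. Thus $O\subseteq D'\cup S$. Each vertex of $S$ has neighbors in at most one block of $D'$, so $O\subseteq D_i\cup S_i$ for some $i$.

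By Lemma~\ref{basic}(2), $O$ includes no pendant, and hence no unmerged ear. The rim vertices and clause vertices of $D_i\cup S_i$ induce a bipartite graph. So every triangle of $O$ includes the merged ear, and $O$ is a hole. If there is no merged ear, this hole is even. Hence the load of $G$ is Artemis. By (1) and Theorem~\ref{FU}, the load of $G_\beta$ is Berge, and so it is Artemis too.

(4) In every branch outside $Q_2$, the only guard of $b_1$ is $x_2$. So a self-supporting set includes the branch of $Q_2$. In that branch, the only guards of $b_1$ and $b_2$ are $x_0$ and $x_1$, respectively.
\end{proof}

By Theorem~\ref{grenoble}, every $G_\beta$ is Berge, and $G$ is Grenoble if $J$ is.

\section{Even Pairs in the Encoding}\label{sec:pairs}

Throughout this section, $G=G(\Phi,J)$.

\subsection{True Sentences}

\begin{lemma}\label{present}
Let $H$ be either $G$ or an induced subgraph of $G$ with no dominated vertex. Then $H$ is tidy. Moreover, if $H$ has a self-supporting set, then for every variable $i$ it includes $e_i^0$ and at least one of $e_i^+,e_i^-$, and it includes both if $i\notin U$.
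\end{lemma}

\begin{proof}
This is clear for $H=G$, so assume that $H$ has no dominated vertex. If $H\cap Y_i$ is a single tip, then by (F1) and (F3) this tip dominates every vertex of $H$ that it guards. So $H$ is tidy.

Suppose that $H$ has a self-supporting set. By Lemma~\ref{ears}(4), the branches of $Q_0$ and $Q_1$ are intact. Thus $H$ meets every group and includes $a_1^1$. This vertex is nonadjacent to every pendant, and is adjacent to all neighbors of a pendant other than its ear. Since no pendant of $H$ is dominated, every pendant of $H$ has its ear in $H$. The claim now follows from the definition of the groups.
\end{proof}

\begin{theorem}\label{true}
The following statements hold:
\begin{enumerate}
\item If $\Phi$ is true and $J$ is even-contractile, then $G$ is even-contractile.
\item If $\Phi$ is true and $J$ is perfectly contractile, then $G$ is perfectly contractile.
\item If $J$ is perfectly contractile, then $G$ is strict quasi-parity, whether or not $\Phi$ is true.
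\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Phi$ is true. Let $H$ be as in Lemma~\ref{present}, with $H\cap J$ even-contractile. We show that $H$ is even-contractile. By Theorem~\ref{collapse}, we may assume that $H$ has a self-supporting set.

For each $i\in U$, choose a value $\beta(i)$ such that $e_i^{\beta(i)}$ is in $H$. Extend $\beta$ to an assignment that satisfies all clauses. By Lemma~\ref{present}, $H$ includes $e_i^0$ and $e_i^{\beta(i)}$ for every $i$. By Lemma~\ref{ears}(1), we may contract these pairs in turn. By Lemma~\ref{ears}(2), every remaining clause vertex is now dominated by a merged ear, and we delete them all.

The result is a tidy induced subgraph of the Berge assembly $G_\beta$, in which the branch of $Q_0$ is not intact. It has no self-supporting set, by Lemma~\ref{ears}(4). So it is even-contractile by Theorem~\ref{collapse}.

Taking $H=G$ gives (1). A minimal induced subgraph that is not even-contractile has no dominated vertex, which gives (2).

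For (3), let $H$ be a non-complete induced subgraph with no even pair. It has no dominated vertex and is not even-contractile. By Lemma~\ref{present} and Theorem~\ref{collapse}, it has a self-supporting set. So it includes $e_1^0$ and one of $e_1^+,e_1^-$. These form an even pair by Lemma~\ref{ears}(1), a contradiction.
\end{proof}

\subsection{False Sentences}
Suppose that $\Phi$ is false, and fix an assignment $\alpha$ to $U$ that has no satisfying extension. Let $X$ be the set of the vertices $e_i^{-\alpha(i)}$ and $f_i^{-\alpha(i)}$ for $i\in U$.

A \emph{position} is a graph obtained from $G_\beta$, where $\beta$ is a partial assignment consistent with $\alpha$, by deleting $X$ and some of the vertices $v_C$ for which $\beta$ satisfies $C$. In particular, $G\setminus X$ is a position. No such $\beta$ satisfies all clauses, so every position retains a clause vertex. Hence in a position all branches are intact, every vertex of $Z$ has a guard, and every vertex of $Z\setminus Z_N$ has a neighbor in $Z$. Every vertex of $F$ has a neighbor in $F$.

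\begin{theorem}\label{false}
In a position, every even pair is of one of the following forms:
\begin{itemize}
\item two unmerged ears $e_i^0,e_i^\sigma$;
\item the merged ear of a block $D_i$ and a clause vertex $v_C$ with $(i,\beta(i))\in C$.
\end{itemize}
Consequently, every sequence of contractions of even pairs starting from $G\setminus X$ has at most $n+m$ steps, and all graphs in the sequence are non-complete and contain $J$.
\end{theorem}

\begin{proof}
By Lemma~\ref{ears}(2), contracting a pair of either form gives another position. The contraction assigns one more variable or deletes one clause vertex. So the last sentence follows from the first.

We exhibit an odd path between every other pair of nonadjacent vertices. The following observations follow from (F1)--(F3).
\begin{enumerate}[(P1)]
\item Let $z\in Z$ have a guard $g$ and a neighbor $v\in Z$. Then $g$ is adjacent to $v$. So if $u$ is adjacent to $g$ and nonadjacent to both $z$ and $v$, then $z\dd v\dd g\dd u$ is an odd path.
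\item Let $z,z'\in Z_i$ be nonadjacent, with guards $g,g'$ respectively, in different cells. If $g$ does not guard $z'$ and $g'$ does not guard $z$, then $z\dd g'\dd g\dd z'$ is an odd path.
\end{enumerate}
A \emph{marker} for $Q_i$ is a vertex of $Z\setminus Z_i$ that is complete to $Y_i$. For $i<N$, each of the cells $Q_2,\dots,Q_7$ other than $Q_i$ includes a marker, since at most one of its five vertices in $Z$ has a guard in $Y_i$.

We also need one family of longer paths. Take two branches of a cell $Q_i$, and use primes for the vertices of the second. Let $a_3$ be a marker, and let $c_3,c_3'$ denote the two tips. For $\{r,s,t\}=\{1,2,3\}$,
\begin{equation}\label{eq:long}
c_r\dd b_r\dd b_s\dd c_s\dd a_s\dd a_t\dd c_t'\dd b_t'\dd b_r'\dd c_r'
\end{equation}
is a path of length nine. It joins $c_r$ to $c_r'$, and its interior is a path of length seven joining $b_r$ to $b_r'$.

\textbf{Case 1: neither vertex is in $Z$.}
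They lie in the same $Y_i$. Two tips are joined by \eqref{eq:long}. A vertex $a_r$ and a tip $x$ are joined by $a_r\dd a_s\dd c_s\dd b_s\dd b_3\dd\cdots\dd x$, where $s=3-r$. This path has length $2k+5$.

\textbf{Case 2: the vertices are $y\in Y_i$ and $z\in Z$.}
If $y$ guards $z$, choose a marker $w$ for $Q_i$ outside the cell of $z$. Then $z\dd a_1^i\dd w\dd y$ is an odd path.

Otherwise, either $z\in Z_i\setminus D$, or $i=1$ and $z\in F$. In both situations $z$ has a neighbor $v\in Z$ that is anticomplete to $Y_i$. In the first, take $v\in L_{j-1}$ if $z\in L_j$ with $j\ge1$, and a suitable $v\in\{b_1,b_2\}$ otherwise. In the second, take any neighbor in $F$. A guard of $z$ lies outside $Q_i$, so it is adjacent to $y$, and (P1) applies.

\textbf{Case 3: the vertices are $z\in Z_i$ and $z'\in Z_j$ with $i\ne j$.}
Suppose that neither is in $F$ or $J$. Choose $a\in A_i$ nonadjacent to $z$, and $a'\in A_j$ nonadjacent to $z'$. Then $z\dd a'\dd a\dd z'$ is an odd path.

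Otherwise, by (P1), it is enough to show that one of the two vertices lies outside $J$ and has a guard adjacent to the other. If $z\in J$, every guard of $z'$ is adjacent to $z$. So by symmetry we may assume that $z\in F$ and $1\le j<N$. If $j\ne2$, the guard of $z'$ is one of $x_2,\dots,x_7$, and is adjacent to $z$. If $j=2$, the guards of $z$ lie in label cells, and are adjacent to $z'$.

\textbf{Case 4: both vertices are in $Z_i$, where $1\le i<N$.}
If their roles differ, (P2) applies. If their roles are the same, they lie in different branches, and we use \eqref{eq:long} or its interior.

\textbf{Case 5: both vertices are in $Z_0$, or both are in $Z_N$.}
For this case, regard the vertex $b_1$ of $Q_0$ as a singleton label, with guard $x_2$. Every other label has guards in two different label cells. So (P2) applies whenever each of the two vertices lies in a label that omits the other. Every vertex that is not an ear forms a singleton label. We may therefore assume that one vertex is an ear $e$ of some block $D_i$, and that the other lies in $\Lambda_i$.

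Suppose that the other is also an ear, and that the pair is not of the first form. Then one of the two is $e_i^+$ or was merged from it, and the other is $e_i^-$ or was merged from it. They are joined by a path of length three through $d_i^+$ and $d_i^-$.

Finally, suppose that the other is a clause vertex $v_C$, with $(i,\sigma)\in C$. Unless the pair is of the second form, $e$ is nonadjacent to one of the neighbors $p_i^\sigma,q_i^\sigma$ of $v_C$. Then (P1) applies to $v_C$, this neighbor, and a guard of the label $\{v_C\}$.
\end{proof}

\subsection{Proof of the main theorem}
We can now put the pieces together.

\begin{restate}
Deciding whether a Berge graph is even-contractile is $\mathrm{NP}$-complete, and deciding whether a graph is perfectly contractile is $\Pi_2^p$-complete. In both cases, the hard instances can be taken to be strict quasi-parity Grenoble graphs with clique number at most $76$.
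\end{restate}

\begin{proof}
A sequence of contractions in a Berge graph can be checked in polynomial time, so the first problem is in NP. Odd holes and odd antiholes have no even pair. Hence a graph is perfectly contractile if and only if it is Berge and every induced subgraph has a sequence of contractions ending in a complete graph. By Theorem~\ref{recog}, this condition is in $\Pi_2^p$.

For hardness, let $J$ be the null graph. Then $G=G(\Phi,J)$ has clique number at most $76$. It is Grenoble by Theorem~\ref{grenoble}, and strict quasi-parity by Theorem~\ref{true}(3). If $\Phi$ is true, then $G$ is perfectly contractile by Theorem~\ref{true}(2). If $\Phi$ is false, then $G\setminus X$ is not even-contractile by Theorem~\ref{false}. This proves $\Pi_2^p$-hardness. When $U=\emptyset$ we have $X=\emptyset$, so $G$ itself is even-contractile exactly when $\Phi$ is true. This proves NP-hardness.
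\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Suppose that such an algorithm exists, and let $\Phi$ be a sentence with $U=\emptyset$. Let $J$ be a graph with no edges and with polynomially many vertices, more than $(n+m)^{1/\varepsilon}$ and enough for the algorithm's guarantee to apply. Run the algorithm on $G=G(\Phi,J)$ for its polynomial time bound, and check its output.

If $\Phi$ is true, then $G$ is perfectly contractile and $\omega(G)\le76$, so we obtain a valid sequence of more than $n+m$ contractions. If $\Phi$ is false, no such sequence exists, by Theorem~\ref{false}. Thus we decide an NP-hard problem in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Fix a Berge graph $J_0\notin\mathcal C$. Form $J$ by adding a clique $\{v':v\in V(J_0)\}$, where $v'$ is adjacent to all vertices of $J_0$ except $v$. Then $v'$ dominates $v$, and $v$ is its only non-neighbor. By Lemma~\ref{basic}, no configuration includes $v'$, so $J$ is Berge. Deleting the dominated vertices $v$ one by one shows that $J$ is even-contractile.

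Let $\Phi$ be a sentence with $U=\emptyset$, and consider the Berge graph $G(\Phi,J)$. If $\Phi$ is true, then by Theorem~\ref{true}(1) it can be contracted to a complete graph, which is in $\mathcal C$. If $\Phi$ is false, then by Theorem~\ref{false} every graph obtained from it by contracting even pairs contains $J_0$, and so is not in $\mathcal C$.
\end{proof}

\end{document}
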